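# Quantum Mpemba Speedups in Landauer Erasure: Exact Criterion and a Sharp Temperature Threshold for Unbounded Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a hotter quantum memory is erased both sooner and with less heat than a colder one. The memory relaxes under a Davies generator, may start far from equilibrium, and may have an unbounded energy spectrum. Excluding ties and overshoot of the equilibrium fidelity, we prove that at high target fidelity the hotter preparation wins on both counts if and only if it has the smaller slow-mode amplitude and the smaller energy after the quench. The slow-mode amplitude cancels from the heat. The criterion holds for preparation temperatures below $T_*=2T_b/(1-\sqrt{1-\lambda_1/\Lambda})$, where $T_b$ is the bath temperature, $\lambda_1$ the slowest rate, and $\Lambda$ the bottom of the essential relaxation spectrum. A solvable model shows that this threshold cannot be raised. We also prove a finite-time Landauer bound that is quadratic in the mode overlap, has no remainder term, and has the optimal constant.

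## I. Introduction

Resetting a memory transfers its entropy to the environment, at a heat cost bounded below by Landauer's principle [1]. A reset that must finish by a deadline also produces entropy. Its duration and its heat therefore depend on the state in which the memory starts.

The *Mpemba effect* exploits this dependence: a hot state relaxes sooner than a cold one if it excites the slowest mode less strongly [2–5]. The mechanism has been applied to qubit reset [6], and crossing times have been bounded at finite amplitude for finite chains [7]. Chattopadhyay [8] asked whether it can make erasure faster and cheaper at once. For finite-dimensional memories, Theorem 1 of that work gives a sufficient condition for a speedup, assuming that the slow mode dominates. Its heat condition restates the desired inequality through the entropy balance. The accompanying quadratic formula for the entropy production is a near-equilibrium estimate with a remainder of unknown sign. Unbounded spectra are left as an open question.

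Unbounded spectra raise a real difficulty. A state more than twice as hot as the bath lies outside the Hilbert space in which the modes are defined, and such broad states can relax at rates absent from the spectrum [9]. The role of confining walls in the classical Mpemba effect has been studied recently [10]. General $\mathbb L^q$ convergence estimates are also available [11,12]. They give rates below the gap, so they cannot isolate the slowest mode.

In this work we replace the sufficient condition of Ref. [8] by a necessary and sufficient one. We derive slow-mode dominance instead of assuming it, and we find the optimal temperature up to which it is guaranteed for unbounded spectra (Theorem 1). We then turn the quadratic estimate into an inequality valid at any distance from equilibrium (Theorem 2).

## II. General setup

We use the protocol of Ref. [8], with $\hbar=k_B=1$. The memory is prepared in $\rho(0)\propto e^{-H_i/T_{\rm prep}}$, quenched to $H_f\ge0$, and coupled to a bath at temperature $T_b=1/\beta_b$. The Hilbert space may be infinite dimensional. We assume that $\operatorname{Tr}e^{-\xi H_f}<\infty$ for all $\xi>0$, and that the logical-zero projector $\Pi_0$ commutes with $H_f$.

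Write $\rho_{\rm eq}\propto e^{-\beta_bH_f}$ and $\langle X\rangle=\operatorname{Tr}\rho_{\rm eq}X$. Let $p_0(t)=\operatorname{Tr}\rho(t)\Pi_0$ and $E(t)=\operatorname{Tr}\rho(t)H_f$, with equilibrium values $p_{\rm eq}$ and $E_{\rm eq}$. For the target fidelity $p_{\rm eq}-\delta$, the erasure time and the heat released to the bath are

$$\tau=\inf\{t\ge0:\ p_0(t)\ge p_{\rm eq}-\delta\},\qquad Q=E(0)-E(\tau).\tag{1}$$

*High fidelity* means $\delta\downarrow0$. A preparation has *no overshoot* if $p_0(t)<p_{\rm eq}$ for all $t$. Otherwise $\tau$ stays bounded as $\delta\downarrow0$, and the late-time behavior plays no role.

Let $\mathcal M$ be the algebra of bounded operators commuting with $H_f$. Its elements are block diagonal with finite blocks, and $\langle XY\rangle=\langle YX\rangle$ on it. Its completion in the norm $\|X\|_q=\langle|X|^q\rangle^{1/q}$ is denoted $\mathbb L^q$. The operator $H_f$ belongs to every $\mathbb L^q$ with $q<\infty$.

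Davies dynamics [13] commutes with the free evolution, so in the Heisenberg picture it preserves $\mathcal M$. We take the Lamb shift to act trivially on $\mathcal M$, which is automatic for nondegenerate $H_f$. By detailed balance, the restriction $P_t=e^{-tG}$ is a normal, unital, completely positive semigroup with

$$\langle X\,P_tY\rangle=\langle (P_tX)\,Y\rangle .\tag{2}$$

It extends to a strongly continuous contraction semigroup on each $\mathbb L^q$, $1\le q<\infty$, and $G\ge0$ is self-adjoint on $\mathbb L^2$. Write the block-diagonal part of $\rho(0)$ as $\rho_{\rm eq}f$. Then $\operatorname{Tr}\rho(t)A=\langle fP_tA\rangle$ for $A\in\mathcal M$, and also for $A=H_f$ by monotone convergence.

## III. Liouvillian spectral analysis for hot preparations

Let $\Lambda$ be the bottom of the essential spectrum of $G$. We set $\Lambda=\infty$ if there is none, as in finite dimension. Below $\Lambda$ the spectrum consists of eigenvalues $\lambda_j$ with orthonormal Hermitian eigenmodes $L_j$. We assume that $\lambda_0=0$, with $L_0=1$, and the slowest rate $\lambda_1<\Lambda$ are both simple. The bottom of the remaining spectrum is denoted $\lambda_2$.

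The relevant measure of how hot a preparation is will be its *tail temperature* $\Theta$, defined by

$$1/\Theta=\sup\{\xi:\operatorname{Tr}\rho(0)e^{\xi H_f}<\infty\}.\tag{3}$$

In finite dimension $\Theta=0$. In infinite dimension $\Theta=T_{\rm prep}$ whenever $H_i-H_f$ is bounded and commutes with $H_f$. By the Cauchy–Schwarz inequality, $f\in\mathbb L^2$ forces $\Theta\le2T_b$. For hotter states the usual mode expansion is unavailable, but a finite part of it survives.

**Proposition 1.** *Let $\Theta<\infty$, and put*

$$u=\min\{T_b/\Theta,\tfrac12\},\qquad \nu=4u(1-u)\Lambda .\tag{4}$$

*For every $0<\mu<\nu$, the overlaps $c_j=\langle fL_j\rangle$ with $\lambda_j<\mu$ are finite. For every real linear combination $A$ of $\Pi_0$ and $H_f$,*

$$\operatorname{Tr}\rho(t)A=\sum_{\lambda_j<\mu}c_j\langle L_jA\rangle e^{-\lambda_jt}+O(e^{-\mu t}).\tag{5}$$

The proof is in Appendix A. The slowest mode is resolved when $\nu>\lambda_1$, which is equivalent to

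$$\Theta<T_*:=\frac{2T_b}{1-\sqrt{1-\lambda_1/\Lambda}} .\tag{6}$$

Here $T_*=\infty$ if $\Lambda=\infty$. Under condition (6), for any $\mu$ with $\lambda_1<\mu<\min\{\lambda_2,\nu\}$,

$$p_{\rm eq}-p_0(t)=a\,e^{-\lambda_1t}+O(e^{-\mu t}),\qquad a:=-c_1\langle L_1\Pi_0\rangle .\tag{7}$$

We call $a$ the *slow-mode amplitude*. Up to sign, it is the quantity $c_1r_1^{(0)}$ of Ref. [8].

## IV. Mpemba-enhanced erasure and its limits

We first describe a solvable memory that shows both the effect and its breakdown, and then treat general generators.

### A. Qubit–ladder illustration

Take a qubit and a ladder with level number $N=0,1,2,\dots$, and set

$$H_f=B|1\rangle\langle1|+\omega N,\qquad H_i=T_b|0\rangle\langle0|+\omega N,\qquad \Pi_0=|0\rangle\langle0|\otimes 1_{N<m}.\tag{8}$$

Here $B,\omega>0$, and $B/\omega$ is irrational so that $H_f$ is nondegenerate. The qubit relaxes at rate $\lambda_1$. The ladder independently steps down at rate $we^{b}$ and up at rate $we^{-b}$, where $b=\omega/2T_b$. We fix $w$ by $2w(\cosh b-1)=\Lambda>\lambda_1$.

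Appendix B shows that $\lambda_1$ and $\Lambda$ have the meanings given in Sec. III. It also shows that a preparation at $T\ge T_b$ obeys

$$p_{\rm eq}-p_0(t)=a(T)e^{-\lambda_1t}+x(t)\Delta_m(t).\tag{9}$$

The amplitude $a(T)$ is positive and strictly decreasing in $T$, and the qubit population satisfies $1/(1+e)\le x(t)\le1$. The ladder term $\Delta_m$ is nonnegative and vanishes for $T=T_b$. For $u=T_b/T<1/2$, it lies between two positive multiples of $e^{-\nu_bt}$, where

$$\nu_b=\Lambda\,\frac{\cosh b-\cosh[(1-2u)b]}{\cosh b-1}\ \xrightarrow[b\to0]{}\ 4u(1-u)\Lambda .\tag{10}$$

Heating thus always lowers the slow-mode amplitude. It also fills high levels, which drain at a rate that falls as $T$ grows.

### B. General Mpemba–Landauer criterion

Label the hot and cold preparations by $\alpha\in\{h,c\}$.

**Theorem 1.** *Let both preparations have no overshoot and satisfy $\Theta_\alpha<T_*$. Fix $\mu$ as in Eq. (7) for both, and put $\gamma=\mu/\lambda_1-1>0$.*

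*(a) The amplitudes satisfy $a_\alpha\ge0$. If $a_\alpha>0$, then as $\delta\downarrow0$,*

$$\tau_\alpha=\frac1{\lambda_1}\ln\frac{a_\alpha}{\delta}+O(\delta^{\gamma}),\qquad Q_\alpha=E_\alpha(0)-E_{\rm eq}-\kappa\delta+O(\delta^{1+\gamma}).\tag{11}$$

*The constant $\kappa=-\langle L_1H_f\rangle/\langle L_1\Pi_0\rangle$ does not depend on the preparation. If $a_\alpha=0$, then $\tau_\alpha\le\mu^{-1}\ln(1/\delta)+O(1)$ and $Q_\alpha\to E_\alpha(0)-E_{\rm eq}$.*

*(b) Suppose that $a_h\ne a_c$ and $E_h(0)\ne E_c(0)$. For all sufficiently small $\delta$,*

$$\big(\tau_h<\tau_c\ \text{ and }\ Q_h<Q_c\big)\iff\big(a_h<a_c\ \text{ and }\ E_h(0)<E_c(0)\big).\tag{12}$$

*(c) The threshold $T_*$ cannot be raised. Let $0<\lambda_1<\Lambda<\infty$ and $T_h>T_*$ be arbitrary. There is a memory with these spectral data, and with $p_{\rm eq}$ as close to $1$ as desired, whose Gibbs preparations at $T_h$ and $T_c=T_b$ have no overshoot and satisfy*

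$$\Theta_\alpha=T_\alpha,\qquad 0<a_h<a_c,\qquad E_h(0)<E_c(0),\qquad \lim_{\delta\downarrow0}\tau_h/\tau_c>1 .$$

**Proof.** (a) We drop the index $\alpha$. The deficit $p_{\rm eq}-p_0(t)$ is continuous and positive, and it tends to zero. Hence $a\ge0$ by Eq. (7). The deficit is bounded away from zero on bounded intervals, so $\tau\to\infty$ as $\delta\downarrow0$. For small $\delta$ it equals $\delta$ at time $\tau$, and therefore

$$\delta=ae^{-\lambda_1\tau}+O(e^{-\mu\tau}).\tag{13}$$

If $a=0$, this gives the bound on $\tau$. Equation (5) with $A=H_f$ gives $E(\tau)\to E_{\rm eq}$.

If $a>0$, Eq. (13) first gives $e^{-\lambda_1\tau}=(\delta/a)(1+o(1))$. Hence $e^{-\mu\tau}=O(\delta^{1+\gamma})$, and substituting back yields the formula for $\tau$.

Since $a>0$ implies $\langle L_1\Pi_0\rangle\neq0$, we can form $K=H_f+\kappa\Pi_0$. It satisfies $\langle L_1K\rangle=0$. Using $p_0(\tau)=p_{\rm eq}-\delta$, we obtain the exact identity

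$$Q=E(0)-E_{\rm eq}-\kappa\delta-\big[\operatorname{Tr}\rho(\tau)K-\langle K\rangle\big].\tag{14}$$

By Eq. (5), the bracket is $O(e^{-\mu\tau})=O(\delta^{1+\gamma})$.

(b) By part (a), $\tau_h-\tau_c$ has the sign of $a_h-a_c$ for small $\delta$. If one amplitude vanishes, this follows from $\mu>\lambda_1$. Part (a) also gives $Q_h-Q_c\to E_h(0)-E_c(0)$.

(c) Use the memory (8). Since $T_h>T_*$, the ratio $u=T_b/T_h$ satisfies $u<1/2$ and $4u(1-u)\Lambda<\lambda_1$. By Eq. (10) we can fix $b$ so small that $\nu_b<\lambda_1$.

The hot preparation has a strictly smaller population of $|1\rangle$, and neither initial state depends on $B$. Hence $E_h(0)<E_c(0)$ for large $B$. Taking $B$ and $m$ large also brings $p_{\rm eq}$ close to $1$.

Equation (9) shows that there is no overshoot and that $0<a_h<a_c$. It gives $\tau_c=\lambda_1^{-1}\ln(a_c/\delta)$ and $\tau_h=\nu_b^{-1}\ln(1/\delta)+O(1)$. Thus $\tau_h/\tau_c\to\lambda_1/\nu_b>1$. ∎

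The amplitude $a$ fixes the erasure time but is absent from the displayed terms of the heat in Eq. (11). The reason is that both preparations stop at the same point along the slow mode. For $T_b<T_h<T_*$ and large $B$, the memory (8) satisfies the right side of Eq. (12), so the effect does occur with an unbounded spectrum.

The cancellation can be quantified at any target. If $f\in\mathbb L^2$, $\langle L_1\Pi_0\rangle\neq0$ and $0<\tau<\infty$, Eq. (14) and the Cauchy–Schwarz inequality give

$$\big|Q-E(0)+E_{\rm eq}+\kappa\delta\big|\le\|f-1\|_2\,\|K-\langle K\rangle\|_2\,e^{-\lambda_2\tau}.\tag{15}$$

Parts (a) and (b) use only the mode expansions of $p_0$ and $E$. In finite dimension these exist for any Lindbladian whose slowest nonzero eigenvalue is real and simple, with $\langle L_1A\rangle$ replaced by $\operatorname{Tr}(AR_1)$ for the right eigenmode $R_1$. In that setting, which is the one of Ref. [8], our assumptions on $\Pi_0$ and the Lamb shift can be dropped.

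**Corollary 1.** *(a) Let $H_f$ be a nonconstant, nondecreasing function of $H_i$, for instance $H_f=H_i$. Under the hypotheses of Theorem 1, the hotter Gibbs preparation releases more heat for all small $\delta$.*

*(b) Let $H_f$ be finite dimensional and nondegenerate. Suppose that $1,\Pi_0,f_h,f_c$ are linearly independent and that both preparations start below $p_{\rm eq}$. If $E_h(0)<E_c(0)$, some Davies generator gives $\tau_h<\tau_c$ and $Q_h<Q_c$ for all small $\delta$.*

**Proof.** (a) The ratio of the two Gibbs weights is strictly increasing in $H_i$. Chebyshev's association inequality therefore gives $E_h(0)>E_c(0)$.

(b) By linear independence there is a real diagonal $L$ with $\langle L\rangle=\langle Lf_h\rangle=0$, $\langle Lf_c\rangle>0$, $\langle L\Pi_0\rangle<0$ and $\langle L^2\rangle=1$. Let $\pi_k$ be the Gibbs weights and $l_k$ the entries of $L$. Give each transition $j\to k$ its own bath, with rate $\pi_k(1+\zeta l_jl_k)$ for small $\zeta>0$.

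These rates are positive and obey detailed balance. The mode $L$ has rate $1-\zeta$, and all other decaying modes of $G$ have rate $1$. Hence $a_h=0<a_c$, and

$$p_{\rm eq}-p_0^{(\alpha)}(t)=[p_{\rm eq}-p^{(\alpha)}_0(0)]e^{-t}+a_\alpha(e^{-(1-\zeta)t}-e^{-t})>0 .$$

Theorem 1(b) now applies. ∎

### C. Mode-resolved finite-time Landauer bound

Although the overlap does not determine the heat, it does set a floor on the entropy production. Let the memory be finite dimensional and let $\rho(0)$ have full rank. The entropy production rate is $\sigma=-\frac{d}{dt}D(\rho(t)\|\rho_{\rm eq})$. Its integral satisfies $\Sigma(\tau)=\beta_bQ+\Delta S$, where $\Delta S$ is the entropy change of the memory [14].

Take any Hermitian mode $L\neq0$ with $GL=\lambda L$ and $\lambda>0$. Let $-\ell_-<0<\ell_+$ be its extreme eigenvalues, and put $\ell=\ell_-+\ell_+$ and $c=\operatorname{Tr}\rho(0)L$. Define angles in $(0,\pi/2)$ by

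$$\sin^2\varphi(t)=\frac{\ell_-+ce^{-\lambda t}}{\ell},\qquad \sin^2\bar\varphi=\frac{\ell_-}{\ell}.\tag{16}$$

**Theorem 2.** *For all $t,\tau\ge0$,*

$$\sigma(t)\ge4\lambda\sin^2[\varphi(t)-\bar\varphi],\tag{17}$$

$$\beta_bQ\ \ge\ -\Delta S+\frac{2c^2}{\ell^2}\big(1-e^{-2\lambda\tau}\big).\tag{18}$$

*For every $\lambda$, $\varphi$ and $\bar\varphi$, the right side of Eq. (17) is the infimum of $\sigma$ over all finite memories, Davies generators and states with these data. The constant $2$ in Eq. (18) is optimal for every $\lambda\tau>0$.*

The proof is in Appendix C. It uses the standard comparison between $\sigma$ and the Dirichlet form of $\sqrt f$ [15,16], together with an operator version of the Donsker–Varadhan argument [17]. For $\lambda=\lambda_1$, the Poincaré inequality could replace the latter. Equation (17) also covers the faster modes, which are the ones left when the slowest is absent.

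The relative-entropy bounds of Refs. [18–20] are of order $\tau^2$ at short times, whereas the correction in Eq. (18) is of order $\tau$. At long times those bounds can be stronger. The bound of Ref. [21] involves a logarithmic Sobolev constant, while Eq. (18) needs only one mode.

## V. Physical implementation and feasibility

Testing Eq. (12) requires neither calorimetry nor entropy estimates. The amplitudes are read from the late part of the erasure curves. The energies $E_\alpha(0)$ are measured immediately after the quench.

Whether $T_*$ is finite depends on how the bath acts on high levels. For a linearly damped resonator, the population spectrum consists of integer multiples of the damping rate. Then $\Lambda=\infty$, and Theorem 1 applies at every finite tail temperature.

A threshold appears when the rates saturate, as in the ladder of Sec. IV A. For $\lambda_1/\Lambda=3/4$, Eq. (6) gives $T_*=4T_b$. At $T_h=10T_b$ and small level spacing, Eq. (10) gives $\nu_b\approx0.36\Lambda$. High-fidelity erasure then takes about twice as long as from $T_b$, despite the smaller slow-mode amplitude.

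## VI. Conclusion and Outlook

At high fidelity and without overshoot, a Mpemba–Landauer advantage needs two separate ingredients. A smaller slow-mode amplitude gives the speedup, and a smaller post-quench energy gives the heat saving. This description extends to unbounded spectra up to the temperature $T_*$, and it can fail at any higher temperature. In finite dimension, each mode also gives an optimal lower bound on the entropy production rate.

Several questions remain. We have not decided the borderline case $\Theta=T_*$ or treated generators with $\lambda_1=\Lambda$. The optimality of $T_*$ refers to the class of generators with given $\lambda_1$ and $\Lambda$, and an individual generator may tolerate hotter states. Finally, we have not determined the exact minimum of $\Sigma(\tau)$ when both the overlap and the time are finite.

## Appendix A: Mode expansion beyond square-integrable states

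All operators below are Hermitian. We write $z^{[k]}=\operatorname{sgn}(z)|z|^k$ and $\theta_q=4(q-1)/q^2$. The factor $\theta_q$ comes from the Stroock–Varopoulos inequality [22], and it is familiar from $\mathbb L^q$ spectra on hyperbolic manifolds [23]. We combine it with a Gronwall argument like that of Ref. [11] and with Wang's functional-inequality treatment of the essential spectrum [24].

**Lemma 1.** *Let $2\le q<\infty$ and $0<\mu<\theta_q\Lambda$. If $X\in\mathbb L^q$ and $\|P_tX\|_2=O(e^{-\mu t})$, then $\|P_tX\|_q=O(e^{-\mu t})$.*

**Proof.** Choose $\Lambda'<\Lambda$ and $\eta\in(0,1)$ such that $\mu':=\theta_q\Lambda'(1-\eta)>\mu$.

*Step 1.* Diagonalize $Z\in\mathbb L^q$ block by block, as $Z=\sum_iz_ie_i$ with rank-one projectors $e_i\in\mathcal M$. For $h>0$, the numbers $m_{ij}=\langle e_iP_he_j\rangle$ are nonnegative and symmetric, and $\sum_jm_{ij}=\langle e_i\rangle$. Therefore

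$$\langle F_1(Z)(1-P_h)F_2(Z)\rangle=\tfrac12\sum_{i,j}m_{ij}[F_1(z_i)-F_1(z_j)][F_2(z_i)-F_2(z_j)]\tag{A1}$$

whenever $F_1(Z)$ and $F_2(Z)$ lie in dual $\mathbb L^q$ spaces. The Cauchy–Schwarz inequality, applied to $\int_y^x|z|^{q/2-1}dz$, gives

$$(x-y)(x^{[q-1]}-y^{[q-1]})\ge\theta_q(x^{[q/2]}-y^{[q/2]})^2 .$$

Put $Y=Z^{[q/2]}$, so that $\|Y\|_2^2=\|Z\|_q^q$. Let $\mathcal P$ be the spectral projector of $G$ on $[0,\Lambda')$. Equation (A1) and the spectral theorem yield

$$\langle Z^{[q-1]}(1-P_h)Z\rangle\ge\theta_q\langle Y(1-P_h)Y\rangle\ge\theta_q(1-e^{-h\Lambda'})\big(\|Z\|_q^q-\|\mathcal PY\|_2^2\big).\tag{A2}$$

*Step 2.* The projector $\mathcal P$ has finite rank. Approximate each of its basis vectors in $\mathbb L^2$ by a bounded operator. For any $\eta'>0$, this gives $\|\mathcal PY\|_2\le\eta'\|Y\|_2+C_{\eta'}\|Y\|_1$.

Here $\|Y\|_1=\|Z\|_{q/2}^{q/2}$. For $q\le4$ we have $\|Z\|_{q/2}\le\|Z\|_2$. For $q>4$, Hölder's inequality gives $\|Z\|_{q/2}\le\|Z\|_q^{1-k}\|Z\|_2^{k}$ with $k=2/(q-2)$. Taking $\eta'$ small and applying Young's inequality, we obtain in both cases

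$$\|\mathcal PY\|_2^2\le\eta\|Z\|_q^q+C\|Z\|_2^q,\tag{A3}$$

with $C$ independent of $Z$.

*Step 3.* First let $X$ lie in the domain of the generator on $\mathbb L^q$. Put $X_t=P_tX$ and $n(t)=\|X_t\|_q^q$, which is a locally Lipschitz function. Klein's inequality for the convex function $|z|^q$ gives

$$n(t)-n(t-h)\le q\langle X_t^{[q-1]}(X_t-X_{t-h})\rangle .$$

As $h\downarrow0$, both $(X_t-X_{t-h})/h$ and $(P_h-1)X_t/h$ tend to $-GX_t$ in $\mathbb L^q$. Equations (A2) and (A3) then imply $\dot n\le-q\mu'n+C'\|X_t\|_2^q$ almost everywhere. Hence

$$\|X_t\|_q^q\le e^{-q\mu't}\|X\|_q^q+C'\int_0^te^{-q\mu'(t-t')}\|X_{t'}\|_2^q\,dt' .\tag{A4}$$

Both sides are continuous in $X\in\mathbb L^q$ and the domain is dense, so Eq. (A4) holds for all $X\in\mathbb L^q$. The lemma follows because $\mu'>\mu$. ∎

**Proof of Proposition 1.** Choose $q>1/u\ge2$ so close to $1/u$ that $\mu<\theta_q\Lambda$. Put $p=q/(q-1)$.

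*The density lies in $\mathbb L^p$.* Choose $\xi$ with $\beta_b/q<\xi<1/\Theta$. By Eq. (3), the block of $\rho(0)$ at energy $E$ has trace at most $Ce^{-\xi E}$. Hence $0\le f\le C'e^{(\beta_b-\xi)H_f}$, and

$$\langle f^p\rangle\le C''\operatorname{Tr}e^{-p(\xi-\beta_b/q)H_f}<\infty .$$

*The modes with $\lambda_j<\mu$ lie in $\mathbb L^q$.* We use induction over the distinct eigenvalues, starting from $L_0=1$. Let $L$ be a mode with eigenvalue $\lambda\in(0,\mu)$.

Bounded operators are dense in $\mathbb L^2$, and the eigenspace is finite dimensional. Some bounded operator therefore has projection exactly $L$ on that eigenspace. Subtract its components along the lower modes, which lie in $\mathbb L^q$ by induction.

The result is an $X\in\mathbb L^q$ with $e^{\lambda t}P_tX\to L$ in $\mathbb L^2$. By Lemma 1, $e^{\lambda t}P_tX$ is bounded in $\mathbb L^q$. It converges in each finite block, so Fatou's lemma gives $L\in\mathbb L^q$. Hölder's inequality now shows that the overlaps $c_j$ are finite.

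*The remainder.* The operator $X=A-\sum_{\lambda_j<\mu}\langle L_jA\rangle L_j$ lies in $\mathbb L^q$ and satisfies $\|P_tX\|_2\le e^{-\mu t}\|A\|_2$. Lemma 1 gives

$$|\langle fP_tX\rangle|\le\|f\|_p\|P_tX\|_q=O(e^{-\mu t}),$$

which is Eq. (5). ∎

## Appendix B: Qubit–ladder model

Couple the qubit through $|0\rangle\langle1|+{\rm h.c.}$ and the ladder through $\sum_n|n\rangle\langle n+1|+{\rm h.c.}$ to independent baths at $T_b$. The Davies construction gives the rates of Sec. IV A.

After symmetrization, the ladder generator is a Jacobi matrix with off-diagonal entries $-w$. Its diagonal entries are $2w\cosh b$, except for the first, which is $we^{-b}$. It is thus a rank-one perturbation of a matrix with spectrum $[\Lambda,\Lambda+4w]$. It has at most one eigenvalue outside this band, and that eigenvalue is $0$. The spectrum of $G$ is therefore $\{0,\lambda_1\}+(\{0\}\cup[\Lambda,\Lambda+4w])$, and $L_1$ acts on the qubit alone.

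The population of $|0\rangle$ is

$$x(t)=\bar x-(\bar x-x_T)e^{-\lambda_1t},\qquad \bar x=\frac1{1+e^{-B/T_b}}>\frac12,\qquad x_T=\frac1{1+e^{T_b/T}}<\frac12 .$$

Put $z_b=e^{-2b}$ and $\Delta_n(t)=\Pr(N\ge n)-z_b^n$. Then $p_0(t)=x(t)[1-z_b^m-\Delta_m(t)]$. This is Eq. (9) with $a(T)=(1-z_b^m)(\bar x-x_T)$. Since $L_1\propto|0\rangle\langle0|-\bar x$, this amplitude equals $-c_1\langle L_1\Pi_0\rangle$ at every temperature.

The master equation gives $\Delta_0=0$ and, for $n\ge1$,

$$\dot\Delta_n=we^{-b}(\Delta_{n-1}-\Delta_n)-we^{b}(\Delta_n-\Delta_{n+1}).\tag{B1}$$

This system has a bounded generator with nonnegative off-diagonal entries, so it preserves the order of bounded sequences. Initially $\Delta_n=z^n-z_b^n$, where $z=e^{-2ub}$ and $u=T_b/T$. Hence $\Delta_n(t)\ge0$ for $T\ge T_b$.

For $u<1/2$, put $z'=e^{-2(1-u)b}$, so that $z_b<z'<z$. Substitution shows that $(z^n-z'^n)e^{-\nu_bt}$ solves Eq. (B1), with $\nu_b$ given by Eq. (10). The initial data satisfy

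$$z^n-z'^n\le\Delta_n(0)\le\frac{z^n-z'^n}{1-z'/z}.$$

By order preservation, these inequalities persist with a factor $e^{-\nu_bt}$ on both outer sides. This proves the two-sided bound on $\Delta_m$.

## Appendix C: Mode-resolved entropy production

**Lower bound.** Let $\bar\rho(t)=\rho_{\rm eq}f_t$ be the block-diagonal part of $\rho(t)$, so that $f_t=P_tf>0$. We use the decomposition [25]

$$D(\rho\|\rho_{\rm eq})=D(\rho\|\bar\rho)+\langle f_t\ln f_t\rangle .$$

The evolution commutes with taking the block-diagonal part. The first term is therefore nonincreasing by data processing.

Put $g=\sqrt{f_t}$. Differentiate Eq. (A1) at $h=0$, and use $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$. This gives

$$\sigma\ge\langle(\ln f_t)\,Gf_t\rangle\ge4\langle g\,Gg\rangle .\tag{C1}$$

Take a real $k$ with $U=1+kL>0$. Define $v=\lambda(U^{-1}-1)$ and the self-adjoint map $VX=(vX+Xv)/2$. Then $(G+V)U=0$.

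The map $e^{-hV}X=e^{-hv/2}Xe^{-hv/2}$ preserves positivity. By the Trotter formula, so does $e^{-h(G+V)}$, which also fixes $U$. Every Hermitian $X$ lies between $-CU$ and $CU$ for some $C$, so its orbit under this semigroup is bounded. The self-adjoint map $G+V$ therefore has no negative eigenvalue, and

$$\langle g\,Gg\rangle\ge-\langle g\,Vg\rangle=\lambda\big(1-\langle f_tU^{-1}\rangle\big).\tag{C2}$$

This argument does not require $f_t$ and $L$ to commute.

Write $s=\sin^2\varphi(t)$, $\bar s=\sin^2\bar\varphi$ and $U_\pm=1\pm k\ell_\pm$. On $[-\ell_-,\ell_+]$, the convex function $1/(1+kx)$ lies below its chord. Since $\langle f_tL\rangle=ce^{-\lambda t}$, it follows that

$$\langle f_tU^{-1}\rangle\le\frac{s}{U_+}+\frac{1-s}{U_-}.$$

As $k$ varies, $(U_+,U_-)$ ranges over all positive pairs with $\bar sU_++(1-\bar s)U_-=1$. Choose $U_+\propto\sqrt{s/\bar s}$ and $U_-\propto\sqrt{(1-s)/(1-\bar s)}$, with a common factor. The right side then equals $\cos^2(\varphi-\bar\varphi)$. Together with Eqs. (C1) and (C2), this proves Eq. (17).

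Finally,

$$|c|e^{-\lambda t}/\ell=|s-\bar s|=|\sin(\varphi-\bar\varphi)|\sin(\varphi+\bar\varphi)\le|\sin(\varphi-\bar\varphi)| .$$

Inserting this into Eq. (17) and integrating proves Eq. (18).

**Optimality.** For Eq. (18), take a two-level memory with equal equilibrium weights and $\ell_\pm=1$. Then $\Sigma(\tau)=\frac12c^2(1-e^{-2\lambda\tau})+O(c^4)$, which matches the bound as $c\to0$.

For Eq. (17), fix $s,\bar s\in(0,1)$ and take levels $j=0,\dots,n$ with $y_j=j/n$. Give the interior levels distinct Gibbs weights $\pi_j$ of order $\zeta\ll1$. Fix $\pi_0$ and $\pi_n$ by normalization and by $\sum_j\pi_jy_j=\bar s$. The level energies are $-T_b\ln\pi_j$.

Connect each pair $j,j+1$ to its own bath, with upward rate $C_j/\pi_j$ and downward rate $C_j/\pi_{j+1}$, where

$$C_j=n\lambda\sum_{i\le j}\pi_i(\bar s-y_i)>0\qquad(0\le j<n).$$

With $C_{-1}=C_n=0$, we have $\pi_j(Gy)_j=(C_{j-1}-C_j)/n=\lambda\pi_j(y_j-\bar s)$. Thus $L=y-\bar s$ is a mode of rate $\lambda$, with $\ell_-=\bar s$ and $\ell=1$.

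Choose a diagonal state whose density has $\sqrt{f_j}$ linear in $j$, running from $\sqrt{(1-s)/(1-\bar s)}$ to $\sqrt{s/\bar s}$. Correct the two end values by $O(\zeta)$ so that $\langle f\rangle=1$ and $\langle fy\rangle=s$. As $\zeta\to0$, each $C_j$ tends to $n\lambda\bar s(1-\bar s)$. Letting $n\to\infty$ afterwards,

$$\sigma=\sum_jC_j(f_{j+1}-f_j)\ln\frac{f_{j+1}}{f_j}\ \longrightarrow\ 4\lambda\bar s(1-\bar s)\left(\sqrt{\frac s{\bar s}}-\sqrt{\frac{1-s}{1-\bar s}}\right)^2=4\lambda\sin^2(\varphi-\bar\varphi).\qquad∎$$

## References

[1] R. Landauer, IBM J. Res. Dev. **5**, 183 (1961).

[2] Z. Lu and O. Raz, Proc. Natl. Acad. Sci. USA **114**, 5083 (2017).

[3] I. Klich, O. Raz, O. Hirschberg, and M. Vucelja, Phys. Rev. X **9**, 021060 (2019).

[4] F. Carollo, A. Lasanta, and I. Lesanovsky, Phys. Rev. Lett. **127**, 060401 (2021).

[5] M. Moroder, O. Culhane, K. Zawadzki, and J. Goold, Phys. Rev. Lett. **133**, 140404 (2024).

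[6] T. Lejeune, M. Papič, J. Goold, F. C. Binder, F. Damanet, and M. Moroder, arXiv:2602.03765.

[7] M. A. Taye, arXiv:2610.40704.

[8] P. Chattopadhyay, *Quantum Mpemba Speedups in the Thermodynamics of Landauer Erasure*, arXiv:2608.16254.

[9] R. Toenjes, I. M. Sokolov, and E. B. Postnikov, Phys. Rev. Lett. **110**, 150602 (2013).

[10] Y. Liu, T. Van Vu, R. Chétrite, F. van Wijland, and H. Hayakawa, arXiv:2606.03445. See also *Mpemba effect without a wall*, arXiv:2609.32871, whose text we were unable to consult.

[11] P. Cattiaux, A. Guillin, and C. Roberto, arXiv:1003.0784, and the result of F.-Y. Wang for probability densities quoted there.

[12] J. M. Conde-Alonso, J. Parcet, and É. Ricard, arXiv:1702.00043.

[13] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

[14] H. Spohn, J. Math. Phys. **19**, 1227 (1978).

[15] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **6**, 695 (1996).

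[16] M. J. Kastoryano and K. Temme, J. Math. Phys. **54**, 052202 (2013).

[17] M. D. Donsker and S. R. S. Varadhan, Proc. Natl. Acad. Sci. USA **72**, 780 (1975).

[18] Á. M. Alhambra and M. P. Woods, Phys. Rev. A **96**, 022118 (2017).

[19] N. Shiraishi and K. Saito, Phys. Rev. Lett. **123**, 110603 (2019).

[20] T. Van Vu and Y. Hasegawa, Phys. Rev. Lett. **127**, 190601 (2021).

[21] R. Bao, C. Du, Z. Cao, and Z. Hou, arXiv:2303.06428.

[22] N. Th. Varopoulos, J. Funct. Anal. **63**, 240 (1985). For quantum versions see R. Olkiewicz and B. Zegarlinski, J. Funct. Anal. **161**, 246 (1999).

[23] E. B. Davies, B. Simon, and M. Taylor, J. Funct. Anal. **78**, 116 (1988).

[24] F.-Y. Wang, J. Funct. Anal. **170**, 219 (2000).

[25] J. P. Santos, L. C. Céleri, G. T. Landi, and M. Paternostro, npj Quantum Inf. **5**, 23 (2019).
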